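# Polynomial Inapproximability of Graph Distortion Distances, Gromov–Hausdorff and Gromov–Wasserstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph distortion distances compare the shortest-path metrics of two graphs under an optimal vertex alignment. Breitung, Gervens and Pörzgen showed that the maximum distortion distance of trees is NP-hard to approximate below a factor of two. For the Gromov–Hausdorff distance, the best known hardness factor is three.

We replace both constants by polynomial factors. Maximum distortion is NP-hard to approximate within $n^{1/16}$ on trees of pathwidth two. Both maximum distortion and the Gromov–Hausdorff distance are NP-hard to approximate within $n^{1/11}$ on trees of maximum degree three and pathwidth three. The proof encodes an arbitrary system of $0/1$ linear equations in two trees so that an alignment of small distortion yields a short integer solution.

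A second construction gives polynomial inapproximability of all local and global distortion distances and of the $p$-Gromov–Wasserstein distance for every $p$. All reductions start from binary syndrome decoding, and the stated exponents use Song's recent hardness theorem for that problem.

## 1 Introduction

A connected graph is a metric space, so two graphs can be compared by asking how well their distances can be aligned. This question underlies the Gromov–Hausdorff distance in metric geometry and the Gromov–Wasserstein distances in optimal transport [14]. Both are hard to compute exactly, and it is natural to ask how well they can be approximated.

**Distortion-Based Graph Metrics.** Breitung, Gervens and Pörzgen [5] study this setting systematically, adapting the adjacency-based framework of Gervens and Grohe [8]. For connected graphs $G,H$ of the same order with distance matrices $D_G,D_H$, they consider
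$$\min_\pi \|D_G^\pi-D_H\|,$$
where $\pi$ ranges over the bijections between the vertex sets. The entrywise maximum norm gives the *maximum distortion distance* $\delta_{(\infty)}$. The other entrywise $p$-norms give the *global* distances $\delta_{(p)}$, and the operator $p$-norms give the *local* distances $\delta_p$. Up to normalisation, allowing correspondences turns $\delta_{(\infty)}$ into the Gromov–Hausdorff distance $d_{\mathsf{GH}}$, and allowing fractional alignments turns $\delta_{(p)}$ into the $p$-Gromov–Wasserstein distance.

**From Constant to Polynomial Gaps.** By [5, Theorem 1], $\delta_{(\infty)}$ is NP-hard to approximate within a factor $2-\varepsilon$, or with additive error $O(n^{1-\varepsilon})$, on trees of pathwidth two and on trees of maximum degree three. For $d_{\mathsf{GH}}$, factors below three are excluded [1, 17]. These reductions pack groups of leaves into bins. A failed packing is detected at a single scale of the tree, which leads to a small constant gap. Our trees instead represent integer variables, and the distortion grows with their values.

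**Our Results.** Throughout, $n$ is the order of the input graphs. Our main result strengthens [5, Theorem 1] on both of its graph classes.

**Theorem 1.** *Let $0<\varepsilon\le1$. Unless $\mathsf P=\mathsf{NP}$, there is no polynomial-time $(n^{\varepsilon/16},O(n^{1-\varepsilon}))$-approximation algorithm for $\delta_{(\infty)}$. This holds on trees of pathwidth at most two, and also on trees of maximum degree three. In particular, approximation within a factor $n^{1/16}$ is NP-hard on both classes.*

Pathwidth two is the exact threshold. On trees of pathwidth one, the $(\frac74,\frac{11}2)$-approximation of [5, Lemma 10], preceded by an isomorphism test, achieves a constant factor.

**Theorem 2.** *Let $0<\varepsilon\le1$. Unless $\mathsf P=\mathsf{NP}$, neither $d_{\mathsf{GH}}$ nor $\delta_{(\infty)}$ has a polynomial-time $(n^{\varepsilon/11},O(n^{1-\varepsilon}))$-approximation algorithm, even on trees of equal order that have maximum degree three and pathwidth at most three.*

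Agarwal et al. [1] approximate $d_{\mathsf{GH}}$ within $O(\sqrt n)$ on metric trees with unit edges. Theorem 2 transfers to such trees, so the best achievable factor there is $n^{\Theta(1)}$ unless $\mathsf P=\mathsf{NP}$. We also obtain polynomial inapproximability of the interleaving distance of merge trees (Corollary 8).

For the remaining distortion distances, [5, Section 6] excludes a PTAS in the global case and factors below a constant of at most three in the local case. Let $\beta(p)=\max\{1/p,1-1/p\}$.

**Theorem 3.** *Unless $\mathsf P=\mathsf{NP}$, there is no polynomial-time approximation of $\delta_{(p)}$ within $n^{1/(14p)}$ for any fixed $1\le p<\infty$, and none of $\delta_p$ within $n^{\beta(p)/14}$ for any fixed $1\le p\le\infty$. This holds on graphs of diameter two.*

Finally, [5] proves that Gromov–Wasserstein distances are NP-hard to compute and asks whether they are hard to approximate. They are.

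**Theorem 4.** *Fix $1\le p\le\infty$ and assume $\mathsf P\ne\mathsf{NP}$. The $p$-Gromov–Wasserstein distance between graphs of equal order with uniform measures has no polynomial-time approximation within*

1. *$n^{1/(14p)}$ on graphs of diameter two, if $p<\infty$;*
2. *$n^{1/16-6/p}$ on trees of pathwidth at most two, if $p>96$.*

*In particular, the factor $n^{1/1400}$ is excluded for every $p$.*

### Related Work

The closest earlier results are those of [1, 5, 17] described above. We borrow long pendant paths as countable objects from [1], and large leaf sets and the centre vertex from [5]. Constant-factor approximations are known for additive distortion on the line [11] and for $d_{\mathsf{GH}}$ in the plane [13]. Khot and Saket [12] prove a polylogarithmic lower bound for the different problem of minimising the multiplicative distortion of a bijection, assuming that NP has no quasipolynomial-time algorithms.

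Soh [18] gives a second NP-hardness proof for Gromov–Wasserstein. Breitung, Gervens and Grohe [4] prove constant-factor lower bounds for optimal transport versions of adjacency-based metrics. Arvind et al. [3] study the hardness of approximately minimising adjacency mismatches.

Our second construction uses the gadgets of Cai, Fürer and Immerman [6], which O'Donnell et al. [15] used for robust graph isomorphism. Lemma 6 uses the known device of applying a Hadamard matrix to each block of a vector; see Hair and Sahai [10] and the references there. The tree construction uses the standard fact that a permutation of a line with bounded displacement has the same net flow across every cut (compare [9]). The new ingredient is a way to make such flows in a tree obey arbitrary linear equations.

## 2 Preliminaries

**Graphs and Distances.** Graphs are finite, simple, unweighted and connected. We write $A_G$ for the adjacency matrix of $G$. A *correspondence* is a relation $R\subseteq V(G)\times V(H)$ that covers both vertex sets. Vertices related by $R$ are *partners*. The distortion of $R$ is
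$$\Delta(R)=\max_{(y,z),(y',z')\in R}|\operatorname{dist}_G(y,y')-\operatorname{dist}_H(z,z')|.$$
The minimum of $\Delta$ over bijections is $\delta_{(\infty)}(G,H)$, and the minimum over correspondences is $2d_{\mathsf{GH}}(G,H)$. Hence $2d_{\mathsf{GH}}\le\delta_{(\infty)}$.

For $1\le p<\infty$, let
$$\delta^{\mathsf{GW}}_{(p)}(G,H)=\min_Q\Big(\sum_{v,v',w,w'}|D_G(v,v')-D_H(w,w')|^p\,Q(v,w)Q(v',w')\Big)^{1/p},$$
where $Q$ ranges over doubly stochastic matrices. Clearly $\delta^{\mathsf{GW}}_{(p)}\le\delta_{(p)}$. Under uniform probability measures, the $p$-Gromov–Wasserstein distance equals $\delta^{\mathsf{GW}}_{(p)}/(2n^{2/p})$ for $p<\infty$ and $\delta_{(\infty)}/2$ for $p=\infty$ [5, Section 7 and Appendix G].

**Approximation Algorithms.** An $(\alpha,\alpha')$-approximation algorithm outputs a number between $\mathsf{OPT}$ and $\alpha\cdot\mathsf{OPT}+\alpha'$. It need not output an alignment.

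**Syndrome Decoding.** An instance consists of $P\in\mathbb F_2^{\rho\times N}$, $s\in\mathbb F_2^\rho$ and an integer $k$. Let $d$ be the least Hamming weight of a solution of $Px=s$. In the problem with gap $\gamma$, YES-instances have $d\le k$ and NO-instances have $d>\gamma k$.

**Theorem 5** (Song [19]; see also [7]). *For every fixed $0<\eta<1$, binary syndrome decoding with gap $N^{1-\eta}$ is NP-hard under deterministic polynomial-time reductions.*

We fix $\gamma=N^{0.99}$. After Gaussian elimination and the removal of trivial instances, we may assume that $N$ is large, that $P$ has full row rank $\rho\le N$, and that $1\le d\le N$ and $1\le k<N/\gamma$. In particular, $k\le N^{0.01}$.

Theorem 5 is a recent preprint result, but our constructions work for any gap. The earlier gap $N^{1/200}$ of OpenAI [16] gives polynomial factors with smaller exponents. The classical hardness for every constant gap [2] already gives inapproximability within every constant factor for all the distances above.

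## 3 Hardness of Maximum Distortion

We first turn the gap in Hamming weight into a gap in the maximum norm. For even $m$, call $x\in\{-1,0,1\}^m$ *balanced* if $x_{2v-1}=-x_{2v}$ for all $v\le m/2$.

**Lemma 6.** *From $(P,s,k)$ one can compute in polynomial time $B\in\{0,1\}^{r\times m}$ and $b\in\{0,1\}^r$, with $m$ even and $m,r=O(kN)$, such that:*

1. *if $d\le k$, then $Bx=b$ has a balanced solution;*
2. *every integer solution of $Bx=b$ satisfies $d\le k\|x\|_\infty^2$.*

The next proposition is the core of the paper. Both statements are proved in Appendix A.

**Proposition 7.** *Let $B\in\{0,1\}^{r\times m}$ with $m$ even, let $b\in\{0,1\}^r$, and let $K\ge1$ and $\lambda>2m$ be integers. In time polynomial in $m,r,K,\lambda$ one can construct trees $G,H$ of equal order $n$, in either of two versions:*

- *the star version has pathwidth at most two and $n=O(\lambda m^3r^2K^3)$;*
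- *the path version has maximum degree three, pathwidth at most three and $n=O(\lambda m^2rK^2)$.*

*If $Bx=b$ has a balanced solution, then $\delta_{(\infty)}(G,H)\le8\lambda$. If it has no integer solution with $\|x\|_\infty\le K$, then $\delta_{(\infty)}(G,H)>\lambda K/2$, and in the path version also $d_{\mathsf{GH}}(G,H)>\lambda K/4$.*

*Proof Sketch.* Both trees contain the same comb, which is a long spine with pendant legs. Each variable $v$ owns a family of legs arranged as a closed conveyor belt. Consecutive legs have almost the same position and length, and the two directions of the belt are told apart by length. Turning the belt by $x_v$ steps costs distortion of order $\lambda|x_v|$.

Each equation $e$ owns a stretch of the spine. If $B_{ev}=1$, the forward legs of belt $v$ carry a *parcel* along this stretch. At the two ends of the stretch, parcels are attached next to the spine and can be exchanged between belts. In the middle they are attached far down their legs and must travel with them. The net number of parcels crossing the middle is therefore $(Bx)_e$. We place extra parcels so that this number has to equal $b_e$. ∎

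*Proof of Theorems 1 and 2.* Apply Lemma 6 and put $K=\lfloor\sqrt\gamma\rfloor$. Then $m,r=O(N^{1.01})$ and $N^{0.495}-1\le K\le N^{0.5}$. For a NO-instance, no integer solution has $\|x\|_\infty\le K$.

Let $(a,c)=(6.6,16)$ for the star version and $(a,c)=(4.1,11)$ for the path version. In both cases $n\le\lambda N^a$ for large $N$. Fix a rational $t$ with $a+1.1\le\varepsilon t\le a+1.2$, and set $\lambda=\lceil N^{t-a}\rceil$. Then $\lambda\ge N^{1.1}>2m$ and $n\le2N^t$, so the reduction takes polynomial time. Moreover,
$$n^{\varepsilon/c}\le2N^{(a+1.2)/c}\le2N^{0.49}=o(K),\qquad n^{1-\varepsilon}\le2N^{t-a-1.1}=o(\lambda).$$
On a YES-instance, an $(n^{\varepsilon/c},O(n^{1-\varepsilon}))$-approximation therefore returns $o(\lambda K)$. On a NO-instance it returns more than $\lambda K/4$. This contradicts Theorem 5 unless $\mathsf P=\mathsf{NP}$.

The star version gives the first class in Theorem 1. The path version gives Theorem 2, which implies the statement for the second class. ∎

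**Corollary 8.** *Unless $\mathsf P=\mathsf{NP}$, the interleaving distance between merge trees with $n$ nodes has no polynomial-time $n^{1/11}$-approximation.*

*Proof.* For $\varepsilon=1$, the path version has a gap of $\omega(n^{1/11})$ in $d_{\mathsf{GH}}$. Replacing edges by unit intervals changes $d_{\mathsf{GH}}$ by at most one. Root each tree at a vertex and regard it as the merge tree of the negative distance to the root. By [1, Section 4], the least interleaving distance over all $n^2$ pairs of roots lies between $\frac12d_{\mathsf{GH}}$ and $14d_{\mathsf{GH}}$. The gap absorbs these constants. ∎

## 4 Beyond Maximum Distortion

For the other norms we encode the code $\ker P$ in the automorphisms of a graph. We prove the lower bound for fractional alignments at once, since Section 5 needs it. For a doubly stochastic $Q$ and $v\in V(G)$, define the *mismatch at $v$* by
$$\operatorname{mis}_Q(v)=\sum_{w,v',w'}|A_G(v,v')-A_H(w,w')|\,Q(v,w)Q(v',w').$$

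**Proposition 9.** *From $(P,s)$ one can construct in polynomial time graphs $G,H$ of diameter two and equal order $n=O(N^{13})$ such that:*

1. *under some bijection, the pairs whose adjacency is not preserved form a star with $2d$ edges;*
2. *for every doubly stochastic $Q$, some vertex $v$ has $\operatorname{mis}_Q(v)\ge d$.*

*Proof Sketch.* We take a coloured graph whose automorphisms act by adding codewords and replace its vertices by large independent sets. Any $Q$ of small mismatch then essentially follows one automorphism. One further vertex has different neighbours in $G$ and $H$, and its mismatch measures the weight of the resulting solution of $Px=s$. The full proof is in Appendix B. ∎

*Proof of Theorem 3.* Since both graphs have diameter two, $D_G^\pi-D_H=-(A_G^\pi-A_H)$ for every bijection $\pi$.

For the bijection in (1), this matrix has the form $ug^{\mathsf T}+gu^{\mathsf T}$. Here $u$ is a standard basis vector, and $g$ has $2d$ entries $\pm1$ and is zero elsewhere. The matrix has entrywise $p$-norm $(4d)^{1/p}$ and operator $p$-norm at most $(2d)^{1/p}+(2d)^{1-1/p}$.

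By (2), for every bijection the matrix has a column with at least $d$ entries $\pm1$, and by symmetry also such a row. The column gives operator norm at least $d^{1/p}$, and the row gives at least $d^{1-1/p}$ by duality. Thus
$$d^{1/p}\le\delta_{(p)}\le(4d)^{1/p}\quad(p<\infty),\qquad d^{\beta(p)}\le\delta_p\le4d^{\beta(p)}.\tag{1}$$
As $n^{1/14}=O(N^{13/14})=o(\gamma)$, either of the stated approximations would separate $d\le k$ from $d>\gamma k$. ∎

## 5 Hardness of Gromov–Wasserstein

*Proof of Theorem 4.* For (1), take the graphs of Proposition 9. If exactly one of the pairs $vv'$ and $ww'$ is an edge, then their distances differ by at least one. The $p$-th power of the objective at $Q$ is therefore at least $\sum_v\operatorname{mis}_Q(v)\ge d$. Together with Equation (1), this gives
$$d^{1/p}\le\delta^{\mathsf{GW}}_{(p)}\le(4d)^{1/p},$$
and we conclude as for Theorem 3.

For (2), the case $p=\infty$ is Theorem 1. Let $p<\infty$. By the theorems of Birkhoff and Carathéodory, every doubly stochastic $Q$ is a convex combination of at most $n^2$ permutation matrices. So $Q$ dominates $n^{-2}$ times one of them entrywise, and
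$$n^{-4/p}\,\delta_{(\infty)}\le\delta^{\mathsf{GW}}_{(p)}\le n^{2/p}\,\delta_{(\infty)}.$$
An $\alpha$-approximation of $\delta^{\mathsf{GW}}_{(p)}$ thus yields an $\alpha n^{6/p}$-approximation of $\delta_{(\infty)}$, and Theorem 1 applies.

For the last assertion, use (1) when $p\le100$ and (2) when $p>100$. ∎

## 6 Concluding Remarks

All the distances considered here are NP-hard to approximate within a polynomial factor. We have not optimised the exponents. For $d_{\mathsf{GH}}$ on trees, the correct exponent lies between $1/11$ and $1/2$, and we do not determine it.

For small $p$, our Gromov–Wasserstein instances are dense graphs. Whether a polynomial gap persists on trees, especially for $p=1$, remains open. So does the question from [5] of computing maximum distortion exactly on caterpillars.

**AI Disclosure.** This paper, including its proofs, was written by an AI system.

## A Proofs Omitted from Section 3

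### A.1 Proof of Lemma 6

Let $N'$ be the least power of two with $N'\ge N$. Let $S$ consist of $N$ columns of the Sylvester–Hadamard matrix of order $N'$. Its entries are $\pm1$, and $S^{\mathsf T}S=N'I$.

Regard $P$ and $s$ as $0/1$ integer arrays. For $j\in[k]$, introduce unknowns $y_j\in\mathbb Z^N$, $z_j\in\mathbb Z^{N'}$ and $w_j,w_j'\in\mathbb Z^\rho$. Impose the equations
$$z_j-Sy_j=0,\qquad w_j-w_j'=0,\qquad P\sum_jy_j-\sum_j(w_j+w_j')=s.$$
All coefficients lie in $\{-1,0,1\}$. For each scalar unknown $\xi$, add an unknown $\bar\xi$ and the equation $\xi+\bar\xi=0$, and replace every term $-\xi$ by $\bar\xi$. Listing $\xi$ and $\bar\xi$ consecutively gives a system $Bx=b$ of the required form and size. Every solution with entries in $\{-1,0,1\}$ is balanced.

**Completeness.** Write a binary solution $y$ of weight at most $k$ as $\sum_jy_j$, where each $y_j$ is zero or a standard basis vector. Then $z_j=Sy_j$ has entries in $\{-1,0,1\}$. Each entry of $Py-s$ is an even integer between $0$ and $k$. Half of it is a sum of $k$ bits, and these bits define $w_j=w_j'$.

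**Soundness.** For an integer solution $x$, we have $\|y_j\|_2^2=\|z_j\|_2^2/N'\le\|x\|_\infty^2$. So each $y_j$ has at most $\|x\|_\infty^2$ nonzero entries. Modulo two, $\sum_jy_j$ is a solution of $Py=s$, and its weight is at most $k\|x\|_\infty^2$. ∎

### A.2 Proof of Proposition 7

**The Comb.** Put
$$T=10K,\qquad U=\lambda T,\qquad M=(2r+2)T,\qquad\Lambda=(2m+2r+4)U.$$
The *spine* is the path with vertices $0,\dots,8\Lambda$. For $0\le i\le M$, *block* $i$ consists of the $\lambda$ consecutive spine vertices starting at $2\Lambda+\lambda i$. All blocks lie in $[2\Lambda,3\Lambda]$.

To *hang* a path at a vertex means to join one of its ends to that vertex by an edge. The other end is its *tip*. For $v\in[m]$ and $0\le i\le M$, hang two paths:

- the *front leg* $L(v,i)$, with $(2v+1)U$ vertices, at the $(2v-1)$-th vertex of block $i$;
- the *back leg* $L'(v,i)$, with $(2v+1)U+\lambda\min\{i,M-i,T\}$ vertices, at the $2v$-th vertex of block $i$.

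Call the resulting tree the *comb*. Its order is $n_0=O(\lambda m^2rK^2)$. Since $\lambda>2m$, the last vertex of each block carries no leg.

For a vertex $y$ of the comb, or of any tree containing it, let $\operatorname{pos}(y)$ be the nearest spine vertex. The *depth* $h(y)$ is the distance from $y$ to the spine. For a leg, a parcel (defined next) or a vertex off the spine, the *index* $\operatorname{idx}$ is the number of the block below which it hangs.

**The Parcels.** A *parcel* is a set of new vertices attached at a comb vertex, called its *port*. In the star version, it consists of $W=n_0+1$ leaves adjacent to the port. In the path version, it is a path with $(2m+3)U$ vertices hung at the port.

For $e\in[r]$ let $c_e=2eT$. Both $G$ and $H$ are obtained from the comb by adding parcels as follows.

- Whenever $B_{ev}=1$ and $|i-c_e|<T$, both trees receive a parcel on $L(v,i)$, with port at depth $\lambda(T-|i-c_e|)$.
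- Whenever $b_e=1$, the tree $G$ receives an *extra* parcel at the last vertex of block $c_e-T$, and $H$ receives one at the last vertex of block $c_e+T$.

Each leg carries at most one parcel. All ports have depth at most $U$, and all vertices have depth at most $\Lambda$. The two trees have the same number of parcels, namely $O(mrK)$. Hence they have equal order, and the size bounds follow.

Deleting the spine leaves caterpillars and isolated vertices in the star version, and subdivided stars in the path version. These have pathwidth at most one and two, respectively. Processing the spine from left to right, while keeping the current spine vertex in every bag, gives widths at most two and three. The path version has maximum degree three.

Let $\mu(y,y')$ be the largest depth of a vertex common to the paths from $y$ and from $y'$ to the spine, or $0$ if these paths are disjoint. In both trees,
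$$\operatorname{dist}(y,y')=h(y)+h(y')+|\operatorname{pos}(y)-\operatorname{pos}(y')|-2\mu(y,y').\tag{2}$$

**Completeness.** Let $x$ be a balanced solution. We define a bijection $\pi$ that is the identity on the spine.

*Legs.* Order the legs of variable $v$ cyclically as
$$L(v,0),\dots,L(v,M),L'(v,M),\dots,L'(v,0),$$
and call the $j$-th one $Z(v,j)$, for $j\in\mathbb Z_{2M+2}$. It has $(2v+1)U+\lambda g_j$ vertices. Both $g_j$ and the index of $Z(v,j)$ depend only on $j$, and both change by at most one from $j$ to $j+1$.

Send $Z(v,j)$ to $Z(v,j+x_v)$, preserving the distance to the tip. If the two lengths differ, the top $\lambda$ vertices of the longer leg are left over.

Let $\bar v$ be the variable paired with $v$, so that $x_{\bar v}=-x_v$, and put $j'=j+x_v$. The leg $Z(v,j)$ has leftover vertices in $G$ exactly if $g_j>g_{j'}$. Since $Z(\bar v,j')$ is sent to $Z(\bar v,j)$, this is also exactly the condition for $Z(\bar v,j)$ to have leftover vertices in $H$. Match these two sets of $\lambda$ vertices arbitrarily. They have the same index and depth at most $\lambda$. This defines $\pi$ on the comb.

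*Parcels.* Parcels will be mapped onto parcels, preserving the distance to the port. If $B_{ev}=1$ and both $|i-c_e|<T$ and $|i+x_v-c_e|<T$, send the parcel on $L(v,i)$ to the parcel on $L(v,i+x_v)$.

To match the remaining parcels of equation $e$, let $n_\pm$ be the number of variables $v$ with $B_{ev}=1$ and $x_v=\pm1$. The leftover parcels, including the extra ones, are counted as follows.

| Indices | Left over in $G$ | Left over in $H$ |
|---|---|---|
| $c_e-T,\ c_e-T+1$ | $n_-+b_e$ | $n_+$ |
| $c_e+T-1,\ c_e+T$ | $n_+$ | $n_-+b_e$ |

Since $n_+-n_-=b_e$, we can match them within each row. All their ports have depth at most $\lambda$.

*Distortion.* The map $\pi$ changes depths by at most $\lambda$. It changes indices by at most one, and hence positions by less than $2\lambda$. We check that it changes $\mu(y,y')$ by at most $\lambda$ for distinct $y,y'$.

- If $y,y'$ lie in the same parcel, then $\mu$ changes exactly as the depth of the port does.
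- Suppose that one of them is a spine vertex, is a leftover leg vertex, or lies in a leftover parcel that does not contain the other. Then $\mu\in[0,\lambda]$ both before and after applying $\pi$.
- Otherwise, both vertices move with their legs. If the legs differ, then $\mu=0$ before and after. If the leg is the same, then $\mu$ is the minimum of two depths of leg vertices or ports, and each of these changes by at most $\lambda$.

By Equation (2), $\Delta(\pi)\le2\lambda+4\lambda+2\lambda=8\lambda$.

**Soundness.** Let $R$ be a correspondence with $\Delta=\Delta(R)\le\lambda K/2=U/20$. In the star version, assume in addition that $R$ is a bijection. We construct an integer solution with $\|x\|_\infty\le K$, which proves both lower bounds.

**Claim 10.** *For all $(y,z),(y',z')\in R$,*
$$|\operatorname{pos}(y)-\operatorname{pos}(z)|+|h(y)-h(z)|\le2\Delta\le U/10,\qquad|\mu(y,y')-\mu(z,z')|\le U/8.$$
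*In particular, partners off the spine have indices that differ by at most $K$.*

*Proof.* Let $u,u'$ be partners of the spine ends $0$ and $8\Lambda$ of $G$. They are at distance at least $8\Lambda-\Delta>7\Lambda$. Every vertex off the spine has eccentricity at most $7\Lambda$. So $u$ and $u'$ lie on the spine, within $\Delta$ of opposite ends.

Suppose first that $u$ is near $0$. The distances from a vertex to the two spine ends are $\operatorname{pos}+h$ and $8\Lambda-\operatorname{pos}+h$. Each of them differs by at most $2\Delta$ between $y$ and $z$. The identity $\max\{|a+a'|,|a-a'|\}=|a|+|a'|$ gives the first inequality.

If $u$ is near $8\Lambda$, the same argument gives that inequality with $8\Lambda-\operatorname{pos}(z)$ in place of $\operatorname{pos}(z)$. Apply it to the tip $y$ of a leg. Then $h(z)>0$, so both $\operatorname{pos}(y)$ and $\operatorname{pos}(z)$ lie in $[2\Lambda,3\Lambda]$. This contradicts the inequality, so the case does not occur.

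Finally, Equation (2) gives $2|\mu(y,y')-\mu(z,z')|\le\Delta+2\cdot2\Delta\le U/4$. The statement on indices follows from $2\Delta\le\lambda K$. ∎

A *strand* is a leg or, in the path version, a parcel.

**Claim 11.** *There is a bijection $\sigma$ from the strands of $G$ to those of $H$ such that the tip of every strand $Y$ has a partner on $\sigma(Y)$. It changes the index by at most $K$ and the depth of the tip by at most $U/10$. It maps legs to legs and parcels to parcels.*

*Proof.* Call a vertex *deep* if its depth exceeds $2U$. Every deep vertex lies on exactly one strand. Two deep vertices have $\mu>2U$ if they lie on the same strand, and $\mu\le U$ otherwise.

Relate a strand of $G$ to a strand of $H$ if they contain deep vertices that are partners. By the bound on $\mu$ in Claim 10, every strand is related to at most one strand. Tips have depth at least $3U$, so their partners are deep. Hence every strand is related to exactly one strand, which defines $\sigma$.

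Applying Claim 10 to the tips of $Y$ and of $\sigma(Y)$ gives the bounds on index and depth. Tips of legs have depth at most $(2m+2)U$, whereas tips of parcels have depth at least $(2m+3)U$. So $\sigma$ preserves the type of a strand. ∎

**Claim 12.** *There is a bijection $\varphi$ from the parcels of $G$ to those of $H$ that changes indices by at most $K$. If a parcel $X$ has its port on a leg $Y$ at depth at least $U/2$, then $\operatorname{idx}\varphi(X)=\operatorname{idx}\sigma(Y)$.*

*Proof.* We first find a bijection $\varphi$ such that some vertex of each parcel $X$ has a partner in $\varphi(X)$. In the path version, take the restriction of $\sigma$ to parcels.

In the star version, consider any $j$ parcels of $G$, and suppose that their images under $R$ meet $j'$ parcels of $H$. Since $R$ is a bijection, $jW\le j'W+n_0<(j'+1)W$. Thus $j\le j'$, and Hall's theorem provides $\varphi$.

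The bound on indices follows from Claim 10. For the last statement, take partners $y\in X$ and $z\in\varphi(X)$. Let $y'$ be the tip of $Y$, with partner $z'\in\sigma(Y)$. Then $\mu(y,y')\ge U/2$, so $\mu(z,z')>0$. Hence $z$ and $z'$ hang below the same spine vertex. ∎

We now read off the solution. In blocks $T,\dots,M-T$, the front legs of $v$ have length $(2v+1)U$ and its back legs have length $(2v+2)U$. These are distinct multiples of $U$.

Let $J=\{T+K,\dots,M-T-K\}$. By Claim 11, for $i\in J$ we have
$$\sigma(L(v,i))=L(v,\sigma_v(i))\quad\text{with}\quad|\sigma_v(i)-i|\le K.$$
The same reasoning applies to $\sigma^{-1}$. So every $c$ with $2T\le c\le M-2T$ equals $\sigma_v(i)$ for exactly one $i\in J$. For such $c$, define the flow
$$x_v(c)=\sum_{i\in J}\big(\mathbf 1[i<c]-\mathbf 1[\sigma_v(i)<c]\big).$$
Positive terms require $c-K\le i<c$, and negative terms require $c\le i<c+K$. Therefore $|x_v(c)|\le K$. Moreover, for $2T\le c<M-2T$,
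$$x_v(c+1)-x_v(c)=\sum_{i\in J}\big(\mathbf 1[i=c]-\mathbf 1[\sigma_v(i)=c]\big)=1-1=0.$$
The flow is thus independent of $c$. Denote it by $x_v$.

Fix $e\in[r]$, and note that $2T\le c_e\le M-2T$. The tree $G$ has exactly $b_e$ more parcels of index below $c_e$ than $H$ has. Indeed, the parcels on legs are the same in both trees, and the two extra parcels of any other equation lie on the same side of $c_e$. Since $\varphi$ is a bijection,
$$b_e=\sum_X\big(\mathbf 1[\operatorname{idx}X<c_e]-\mathbf 1[\operatorname{idx}\varphi(X)<c_e]\big),$$
where $X$ ranges over the parcels of $G$.

Only parcels with $|\operatorname{idx}X-c_e|\le K$ can contribute. These are exactly the parcels on the legs $L(v,i)$ with $B_{ev}=1$ and $|i-c_e|\le K$. Their ports have depth at least $\lambda(T-K)\ge U/2$, so Claim 12 gives $\operatorname{idx}\varphi(X)=\sigma_v(i)$. Consequently,
$$b_e=\sum_vB_{ev}\,x_v(c_e)=(Bx)_e.$$
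Hence $Bx=b$ and $\|x\|_\infty\le K$. ∎

## B Proofs Omitted from Section 4

### B.1 Proof of Proposition 9

Choose $t\in\mathbb F_2^N$ with $Pt=s$. Then $d$ is the least weight of $x+t$ over all $x\in\ker P$.

**The Base Graph.** Introduce variables for the partial sums in each row of $P$. This gives a homogeneous system over $\mathbb F_2$ with $O(N^2)$ variables and equations, in which every equation has between one and three variables. Its solutions project onto $\ker P$ on the original variables $\xi_1,\dots,\xi_N$.

For each variable $\xi$, create two vertices $\xi^0,\xi^1$. For each equation, create one vertex for every satisfying assignment to its variables. Join this vertex to $\xi^a$ whenever the assignment gives $\xi$ the value $a$. Use one colour for each variable and one for each equation.

Finally, attach a private leaf $u^*$ to every vertex $u$. The leaves receive fresh colours, one for each old colour. Call the resulting graph $F$, let $f=|V(F)|=O(N^2)$, and number the colours within $[f]$.

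A colour-preserving automorphism of $F$ acts as $\xi^a\mapsto\xi^{a+x_\xi}$ for some vector $x$. The image of the all-zero assignment of an equation shows that $x$ satisfies that equation. Conversely, adding a solution $x$ to all assignments defines a colour-preserving automorphism.

**The Graphs $G$ and $H$.** Let $\ell=32f^4N$. Replace each $u\in V(F)$ by an independent set $V_u$, its *class*, of size $\ell$ times the colour of $u$. Replace each edge by a complete bipartite graph. Then add $2N+2$ *light* vertices:

- for $i\in[N]$ and $a\in\mathbb F_2$, a marker $m_{i,a}$ adjacent to all of $V_u\cup V_{u^*}$, where $u=\xi_i^a$;
- a vertex $\tau$, adjacent to the markers $m_{i,0}$ in $G$ and to the markers $m_{i,t_i}$ in $H$;
- a centre adjacent to all other vertices.

Both graphs have diameter two and the same vertex set, of size $n\le2f^2\ell=O(N^{13})$.

The *profile* $\Gamma(w)$ of a vertex $w$ is the set of all $u\in V(F)$ such that $w$ is adjacent to $V_u$. It is the same in $G$ and $H$. The profile is $N_F(u)$ for $w\in V_u$, of the form $\{u,u^*\}$ for a marker, empty for $\tau$, and $V(F)$ for the centre.

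Because of the private leaves, the sets $N_F(u)$ are nonempty and pairwise distinct. None of them is $V(F)$ or has the form $\{u',u'^*\}$. Hence no light vertex shares its profile with another vertex.

**Completeness.** Let $\alpha$ be a colour-preserving automorphism of $F$, with associated codeword $x\in\ker P$. Define a bijection $\pi_\alpha$ that maps each $V_u$ onto $V_{\alpha(u)}$, sends $m_{i,a}$ to $m_{i,a+x_i}$, and fixes $\tau$ and the centre.

The pairs whose adjacency is not preserved are exactly $\tau m_{i,0}$ and $\tau m_{i,1}$ for those $i$ with $x_i\ne t_i$. A codeword nearest to $t$ gives statement (1).

**Soundness.** Suppose that $\operatorname{mis}_Q(v)<d\le N$ for every $v$. Put $\theta=\sqrt{nN}$, so that $\sum_v\operatorname{mis}_Q(v)<\theta^2$. The choice of $\ell$ ensures that $f\theta\le f^2\sqrt{2\ell N}=\ell/4$ and $2N+2\le\ell/4$. Write $Q(V_u,V_w)$ for the sum of the entries of $Q$ in $V_u\times V_w$.

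**Claim 13.** *There is a colour-preserving automorphism $\alpha$ of $F$ with $Q(V_u,V_{\alpha(u)})\ge\ell/2$ for all $u$.*

*Proof.* Call $(u,w)\in V(F)^2$ *heavy* if $Q(V_u,V_w)>\theta$. Any two heavy pairs $(u,w)$ and $(u',w')$, possibly equal, satisfy
$$A_F(u,u')=A_F(w,w').\tag{3}$$
Otherwise they would contribute more than $\theta^2$ to the total mismatch.

A class has mass at least $\ell$. At most $f\theta+2N+2\le\ell/2$ of this mass is matched through non-heavy pairs or to light vertices. So every vertex of $F$ occurs in a heavy pair on each side.

If $(u,w)$ and $(u,\tilde w)$ are both heavy, then Equation (3) implies $N_F(w)=N_F(\tilde w)$, and hence $w=\tilde w$. The same argument applies with the sides exchanged. Thus the heavy pairs form a bijection $\alpha$, which is an automorphism by Equation (3). Furthermore,
$$\max\{|V_u|,|V_{\alpha(u)}|\}-\ell/2\le Q(V_u,V_{\alpha(u)})\le\min\{|V_u|,|V_{\alpha(u)}|\}.$$
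Both class sizes are positive multiples of $\ell$, so they are equal. Therefore $\alpha$ preserves colours, and the stated bound holds. ∎

Let $v$ be a light vertex and let $w\ne\pi_\alpha(v)$. Since $\pi_\alpha(v)$ is light, $\Gamma(w)\ne\Gamma(\pi_\alpha(v))=\alpha(\Gamma(v))$. So for some $u$, the adjacency of $v$ to $V_u$ in $G$ differs from that of $w$ to $V_{\alpha(u)}$ in $H$. Summing over all such $w$ and using Claim 13, we obtain
$$N>\operatorname{mis}_Q(v)\ge\big(1-Q(v,\pi_\alpha(v))\big)\cdot\ell/2.$$
As $\ell\ge8N$, every light vertex $v$ satisfies $Q(v,\pi_\alpha(v))\ge3/4$.

The bijection $\pi_\alpha$ fails to preserve the adjacency between $\tau$ and at least $2d$ markers. Each of these markers contributes at least $(3/4)^2$ to the mismatch at $\tau$. Hence $\operatorname{mis}_Q(\tau)\ge9d/8>d$, a contradiction. This proves statement (2). ∎
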